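\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsfonts}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newcommand{\E}{{\sf E}}
\newcommand{\PP}{{\sf P}}
\newcommand{\Q}{{\sf Q}}
\newcommand{\EQ}{{\sf E}_{\sf Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
{\bf YAGLOM'S LAW FOR BRANCHING RANDOM WALK\\
WITH AN ARBITRARY SET OF CATALYSTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
We determine when the local number of particles in a branching random
walk obeys Yaglom's exponential law. Our first result requires no
ergodicity, symmetry or homogeneity. It shows that the law is
equivalent to a law of large numbers for one additive functional of
the ancestral line. We then study critical walks with an arbitrary,
possibly infinite, set of catalysts on graphs satisfying a Harnack
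condition. An explicit integral test is shown to be necessary and
sufficient for Yaglom's law, and a single formula gives the exact
asymptotics of the probability that a site is occupied. For catalysts
with offspring mean one on $\mathbb{Z}^{2}$ the test says that the sum
of $\|z\|^{-2}$ over the catalysts, weighted by their variances,
diverges. We also settle the case of $\mathbb{Z}$, and that of
$\mathbb{Z}^{3}$ with a critically tuned source and any set of further
catalysts of mean one.

\vskip0,5cm {\it Keywords and phrases}: critical branching random
walk, infinitely many catalysts, Yaglom's law, local survival
probability, spine, parabolic Harnack inequality.

\vskip0,5cm {\it AMS classification}: 60J80, 60F05
\end{abstract}

\section{Introduction}

In a \emph{catalytic branching random walk} (CBRW) particles move
independently over a graph and reproduce only at marked sites, called
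catalysts. In the critical regime a given site is usually empty at a
late time. Two questions arise, in the tradition of Kolmogorov and
Yaglom. How small is the probability that the site is occupied? How
many particles does it then carry? We say that \emph{Yaglom's law}
holds if this number, conditioned to be positive and divided by its
conditional mean, converges in distribution to a standard exponential
variable.

For \emph{one} catalyst on $\mathbb{Z}^{d}$ the particles at the
catalyst were studied in \cite{HVT}, \cite{TV} and \cite{VTY}, and
Bulinskaya \cite{B} answered both questions for arbitrary initial and
target sites. Yaglom's law holds for $d=1$, $d=3$ and $d\geq5$. The
limit is discrete for $d=2$, and for $d=4$ it is a mixture of an atom
at zero and an exponential law. The proofs go dimension by dimension
and use the renewal structure created by returns to the catalyst (see
also \cite{VT}). For finitely many catalysts the classification into
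regimes and the moments are treated in \cite{B2} (cf.\ \cite{DR}), and
for periodic catalysts the means are found in \cite{PR}.

At the other extreme, \emph{every} site is a catalyst. On
$\mathbb{Z}^{2}$ this model was investigated by Lalley and Zheng
\cite{LZ}. The exact local survival probability and Yaglom's law were
obtained recently by Bai, Chen and Lin \cite{BCL}, the Brownian
counterpart being due to Lee \cite{Lee}. Here translation invariance
takes the place of renewal theory. The general Yaglom theorems of
\cite{AH} and \cite{HHKW} assume Perron--Frobenius behavior of the
mean semigroup, and so they do not apply when the mean local numbers
tend to zero.

To our knowledge, neither question has been answered for a general
infinite set of catalysts, and no criterion has been available that
tells which configurations produce the exponential law. We supply such
criteria at two levels. Theorem \ref{T1} characterizes Yaglom's law
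for branching Markov chains with arbitrary motion and arbitrary, even
moving, catalysts. Theorem \ref{T2} turns this into a deterministic
test for critical CBRW on a wide class of graphs and gives the
asymptotics of the local survival probability. Theorem \ref{T3} makes
the answer explicit on the lattice, for catalytic sets ranging from one
point to the whole space.

The model and the three theorems are presented in Section 2. Section 3
contains the proof of Theorem \ref{T1}. In Section 4 we collect
estimates for an auxiliary Markov chain, and in Section 5 we use them
to prove Theorems \ref{T2} and \ref{T3}.

\section{Main results}

Let $S$ be a countable set. A particle located at $z\in S$ at time $r$
jumps to $z'\neq z$ with intensity $a(r;z,z')$. With intensity
$\beta(r,z)$ it is replaced by a random number $\xi(r,z)$ of particles
placed at $z$. Different particles evolve independently. All
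characteristics are measurable in $r$, and the total jump intensity,
$\beta$ and $\beta\,\E\xi^{2}$ are bounded. Put
$$V:=\beta(\E\xi-1),\qquad b:=\tfrac12\beta\,\E\xi(\xi-1),\qquad
\varphi(u):=\beta\left(\E(1-u)^{\xi}-1+u\,\E\xi\right),\quad u\in[0,1].$$
These are functions of $(r,z)$, and $\beta$ may vanish on any set.
Throughout we assume the Lindeberg type condition
\begin{equation}\label{Lind}
\E\left[\xi(\xi-1);\,\xi>n\right]\leq\varepsilon_{n}\,\E\xi(\xi-1),
\qquad\varepsilon_{n}\to0,
\end{equation}
with one sequence $(\varepsilon_{n})$ for all offspring laws under
consideration. It holds, for instance, if only finitely many laws
occur, each with finite variance.

Fix a starting point $x$, a time $t$ and a set $Y\subset S$. Let $\mu$
be the number of particles in $Y$ at time $t$. Denote by $m(r,z)$ the
mean contribution to $\mu$ of a particle located at $z$ at time
$r\leq t$. Set $m:=m(0,x)=\E\mu$, assumed positive, and
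$q:=\PP(\mu>0)$. The size-biased variable $\mu^{\ast}$ is defined by
$\PP(\mu^{\ast}=n)=n\PP(\mu=n)/m$. The \emph{spine}
$(Z_{r})_{r\leq t}$ is the ancestral line of a typical particle
counted in $\mu$. Its law $\Q$ has density
$$m^{-1}\exp\Big\{\int_{0}^{t}V(r,Z_{r})\,dr\Big\}\,\mathbb{I}(Z_{t}\in Y)$$
with respect to the law of the non-branching walk started at $x$. The
key object is
$$I:=\int_{0}^{t}b(r,Z_{r})\,m(r,Z_{r})\,dr,\qquad
\bar I:=\EQ I=\frac{\E\mu(\mu-1)}{2m}.$$
The last identity is checked in Lemma \ref{L1}.

In Theorem \ref{T1} we consider an arbitrary sequence of such models,
including $S$, $x$, $t$ and $Y$, and omit its index. A sequence of
positive numbers $c^{\ast}$ is called \emph{admissible} if
$\sup_{r\leq t}m(r,Z_{r})/c^{\ast}\to0$ in $\Q$-probability. This
forces $c^{\ast}\to\infty$, and it means nothing more when the means
$m(r,z)$ are uniformly bounded.

\begin{Th}\label{T1}
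{\rm(i)} For admissible $c^{\ast}$ the following are equivalent:

{\rm(a)} $I/c^{\ast}\to1$ in $\Q$-probability;

{\rm(b)} $\mu^{\ast}/c^{\ast}$ converges in distribution to the law
with density $we^{-w}$, $w>0$;

{\rm(c)} $(c^{\ast}/m)\,\E(1-e^{-\lambda\mu/c^{\ast}})\to\lambda/(1+\lambda)$
for every $\lambda>0$.

\noindent In particular, if $m/q$ is admissible, then Yaglom's law
holds for $\mu$ if and only if $qI/m\to1$ in $\Q$-probability.

\smallskip\noindent{\rm(ii)} In every model
\begin{equation}\label{two}
q\geq\frac{m}{1+\bar I},\qquad
\E\mu\cdot\E\mu(\mu-1)(\mu-2)\geq\frac32\left(\E\mu(\mu-1)\right)^{2}.
\end{equation}
Let $\bar I$ be admissible. If the two sides of either inequality are
asymptotically equivalent, then {\rm(a)--(c)} hold with
$c^{\ast}=\bar I$. For the first inequality, Yaglom's law holds as
well.
\end{Th}

Thus Kolmogorov's estimate $q\sim m/\bar I$ implies Yaglom's law, and
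three moments suffice to identify the size-biased limit. If (a) holds
and $m/(qc^{\ast})\to p$, then by (c) the conditional Laplace transform
of $\mu/c^{\ast}$ tends to $1-p+p/(1+\lambda)$. This is the form of the
four-dimensional limit in \cite{B} and \cite{HVT}, where $p=2/3$.

\medskip
We now pass to critical CBRW with characteristics independent of time
and with $b\not\equiv0$. Let $S$ be an infinite connected graph of
bounded degree, with graph distance $\dist$ and closed balls $B(z,r)$.
The intensities $a(z,z')$ are bounded away from zero on the edges and
vanish otherwise. We assume $\nu(z)a(z,z')=\nu(z')a(z',z)$ for a
function $\nu$ bounded away from $0$ and $\infty$. Criticality is
understood as the existence of a bounded function $h>0$ such that
\begin{equation}\label{crit}
\sum\nolimits_{z'}a(z,z')(h(z')-h(z))+V(z)h(z)=0,\qquad z\in S.
\end{equation}
If all offspring means equal one, then $h$ can be taken constant.

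Fix $y\in S$, normalize $h$ by $\nu(y)h(y)=1$, and write
$|z|:=\dist(z,y)$ and $B_{R}:=B(y,R)$. Let $\mu(t;y)$ be the number of
particles at $y$ at time $t$, and put
$$m(t;x,y):=\E_{x}\mu(t;y),\quad q(t;x,y):=\PP_{x}(\mu(t;y)>0),\quad
u^{\theta}_{t}(x):=1-\E_{x}(1-\theta)^{\mu(t;y)}.$$
Introduce two measures and a symmetric kernel by
$$\Pi:=\nu h^{2},\qquad\rho:=\nu bh^{3},\qquad
k_{t}(x,z):=\frac{m(t;x,z)}{h(x)\nu(z)h(z)}.$$
Our geometric assumption is the usual Harnack condition, that is,
volume doubling and the Poincar\'e inequality. For all $x$, $r>0$ and
$f:S\to\mathbb{R}$,
\begin{equation}\label{H}
\begin{gathered}
\Pi(B(x,2r))\leq C\,\Pi(B(x,r)),\\
\min_{w\in\mathbb{R}}\sum_{z\in B(x,r)}\Pi(z)(f(z)-w)^{2}\leq
Cr^{2}\sum_{z,z'\in B(x,2r),\;z\sim z'}\Pi(z)(f(z)-f(z'))^{2}.
\end{gathered}
\end{equation}
The strength of the catalysts on the scale $R\geq1$ and their
accumulated effect are measured by
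$$\ell(R):=\frac{R^{2}\rho(B_{R})}{\Pi(B_{R})^{2}},\quad
D(R):=1+\int_{1}^{R}\ell(r)\frac{dr}{r},\quad
A(t):=\int_{0}^{t}\sum_{z}\rho(z)k_{s}(z,y)^{2}\,ds.$$
Finally, we exclude extreme clumping of the catalysts by requiring
\begin{equation}\label{K}
\kappa(R):=\frac{1}{\Pi(B_{R})}\,\sup_{x}\int_{0}^{R^{2}}
\sum_{z\in B_{R}}k_{s}(x,z)\rho(z)\,ds\leq C(1+\ell(R)),\qquad R\geq1.
\end{equation}
In the lattice models of Theorem \ref{T3}, conditions \eqref{H} and
\eqref{K} hold for \emph{every} set of catalysts.

\begin{Th}\label{T2}
Assume \eqref{crit}--\eqref{K} and let $t\to\infty$.

\noindent{\rm(i)} If $D(\infty)<\infty$, then for fixed $x$ and
$s\in[0,1]$
$$q(t;x,y)\sim\Phi(1)\,m(t;x,y),\qquad
\E_{x}\left(\left.s^{\mu(t;y)}\right|\mu(t;y)>0\right)\to
1-\frac{\Phi(1-s)}{\Phi(1)},$$
where $\Phi(\theta):=\theta-\int_{0}^{\infty}\sum_{z}\nu(z)h(z)
\varphi(z,u^{\theta}_{r}(z))\,dr$ and $\Phi(1)>0$. The limit is a
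proper discrete law.

\noindent{\rm(ii)} If $D(\infty)=\infty$ and $\ell(R)=o(D(R))$, then
$A$ is unbounded and slowly varying. For any $K>0$ and $\lambda\geq0$,
uniformly in $|x|\leq K\sqrt{t}$,
$$q(t;x,y)\sim\frac{m(t;x,y)}{A(t)},\qquad
\E_{x}\left(\left.e^{-\lambda\mu(t;y)/A(t)}\right|\mu(t;y)>0\right)
\to\frac{1}{1+\lambda}.$$

\noindent{\rm(iii)} In the remaining case Yaglom's law fails for every
fixed $x$.

\noindent Hence Yaglom's law holds if and only if $D(\infty)=\infty$
and $\ell(R)=o(D(R))$.
\end{Th}

Now let $S=\mathbb{Z}^{d}$ and $\nu\equiv1$. Suppose that
$a(z,z')=a(z'-z)$ defines a symmetric irreducible walk of finite range.
Denote its covariance matrix per unit time by $\Sigma$, its transition
probabilities by $p(t;x,y)$ and, for $d\geq3$, its Green's function by
$G_{0}(x,y)$. Set $\gamma_{d}:=((2\pi)^{d}\det\Sigma)^{-1/2}$.

\begin{Th}\label{T3}
Let $x,y\in\mathbb{Z}^{d}$ be fixed and $t\to\infty$.

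\noindent{\rm(i)} Suppose that \eqref{crit} has a solution bounded
away from $0$ and $\infty$. Then Theorem \ref{T2} applies, and
Yaglom's law holds exactly in the following two cases:
\begin{eqnarray*}
d=1&\mbox{and}&N(R):=\sum\nolimits_{\|z\|\leq R}b(z)
=o\Big(\int_{1}^{R}N(r)\frac{dr}{r}\Big),\\
d=2&\mbox{and}&\sum\nolimits_{z}\frac{b(z)}{1+\|z\|^{2}}=\infty.
\end{eqnarray*}
If $V\equiv0$, then in these cases, respectively,
$$q(t;x,y)\sim\Big(2\gamma_{1}\sqrt{t}\int_{1}^{\sqrt{t}}N(r)\frac{dr}{r}\Big)^{-1},
\qquad q(t;x,y)\sim\Big(\gamma_{2}\,t\sum_{0<\|z\|\leq\sqrt{t}}
\frac{b(z)}{(z,\Sigma^{-1}z)}\Big)^{-1}.$$
For $d=2$ with a convergent series, and for $d\geq3$, the conclusion of
Theorem \ref{T2}{\rm(i)} holds.

\noindent{\rm(ii)} Let $d=3$, $V({\bf0})=1/G_{0}({\bf0},{\bf0})$ and
$V=0$ elsewhere. Then Yaglom's law holds for every $b$, and
$$q(t;x,y)\sim\frac{\pi\gamma_{3}\,G_{0}(x,{\bf0})}{\sqrt{t}}
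\Big(\int_{1}^{\sqrt{t}}\sum_{\|z\|\leq r}b(z)G_{0}^{3}(z,{\bf0})\,
\frac{dr}{r}\Big)^{-1}.$$
\end{Th}

Part (i) covers any set of catalysts with offspring mean one, as well
as critical periodic configurations. For a single catalyst the formulae
for $d=1$ and $d=3$ agree with those of \cite{B}. The modified jump
intensity at the origin used there can be accommodated in Theorem
\ref{T2} through $\nu$. For constant $b$ on $\mathbb{Z}^{2}$ we get
$q\sim2/(bt\ln t)$, the continuous time version of the estimate in
\cite{BCL}.

Here are some further examples, with identical catalysts of mean one.
On $\mathbb{Z}$ the set $\{2^{n}\}$ gives Yaglom's law and
$q\asymp1/(\sqrt{t}\ln^{2}t)$, while the law fails for the set of
squares. On $\mathbb{Z}^{2}$ a line of catalysts gives a discrete
limit, while the vertical lines with prime abscissae give Yaglom's law
and $q\asymp1/(t\ln\ln t)$. In part (ii), making all sites catalytic
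changes the order of $q$ from $1/(\sqrt{t}\ln t)$ to
$1/(\sqrt{t}\ln^{2}t)$.

Three limitations should be noted. Theorems \ref{T2} and \ref{T3}
require jumps of finite range, whereas \cite{B} needs only finite
variance. A tuned source in dimension $d\geq4$ violates \eqref{H}, so
only Theorem \ref{T1} applies to it. In case (iii) of Theorem
\ref{T2} we do not identify the limit behavior.

The spine goes back to \cite{Kal} and \cite{LPP}. For the homogeneous
planar walk, the functional $I$ and a law of large numbers for it are
used in \cite{BCL} and \cite{LZ}. Inequality \eqref{lower} below is a
spatial analog of the linear-fractional bounds for varying environments
(see \cite{Ker}). In Theorem \ref{T2} we follow the total mass of the
solution of the nonlinear equation, as is customary for heat equations
with absorption (see \cite{GV} and \cite{Lee}). For irregular catalysts
no scaling limit is available. We therefore bound the loss of mass by
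duality, on time intervals chosen according to the growth of $A$.

\section{Proof of Theorem \ref{T1}}

Taylor's formula and \eqref{Lind} give
\begin{equation}\label{phi}
(1-\omega(u))\,bu^{2}\leq\varphi(u)\leq bu^{2},\qquad
\omega(u):=\inf\nolimits_{n}(\varepsilon_{n}+nu).
\end{equation}
The function $\omega$ is non-decreasing and $\omega(0+)=0$. For
$\theta\in(0,1]$ let $u(r,z)$ be the value of $\E(1-(1-\theta)^{\mu})$
for the process started by one particle at $z$ at time $r$. Clearly
$u\leq\theta m(r,z)$. Let $(\F_{r})$ be the filtration of the spine,
and set
$$g_{r}:=b(r,Z_{r})m(r,Z_{r}),\quad I_{r}:=\int_{r}^{t}g_{s}\,ds,\quad
U_{r}:=\frac{u(r,Z_{r})}{\theta\,m(r,Z_{r})},\quad
m^{\ast}:=\sup_{r\leq t}m(r,Z_{r}).$$
Within one model these quantities are bounded. Martingales are taken
right-continuous.

\begin{Lm}\label{L1}
There is an adapted process $\chi_{r}\in[0,1]$ with
$\chi_{r}\geq1-\omega(\theta m^{\ast})$ such that
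\begin{equation}\label{FK}
U_{r}=\EQ(e^{-\Gamma_{r}}|\F_{r}),\qquad
\Gamma_{r}:=\theta\int_{r}^{t}\chi_{s}g_{s}U_{s}\,ds.
\end{equation}
Moreover, $\EQ I=\E\mu(\mu-1)/(2m)$ and
\begin{equation}\label{lower}
U_{r}\geq\EQ\left(\left.(1+\theta I_{r})^{-1}\right|\F_{r}\right).
\end{equation}
\end{Lm}
{\sc Proof. }Let $\mathcal{A}_{r}$ be the generator of the motion. The
backward equation reads
$$-\partial_{r}u=(\mathcal{A}_{r}+V)u-\varphi(u),\qquad
u(t,\cdot)=\theta\,\mathbb{I}_{Y},$$
and $\theta m(r,z)$ solves the same problem without $\varphi$. By
\eqref{phi} we may write $\varphi(u)=\chi bu^{2}$. The Feynman--Kac
formula with the potential $V-\chi bu$, together with the Markov
property, gives \eqref{FK}. As $\theta\to0$, bounded convergence in
\eqref{FK} yields $(1-U_{0})/\theta\to\EQ I$. On the other hand, this
ratio tends to $\E\mu(\mu-1)/(2m)$ by the definition of $u$.

Put $W_{r}:=(1+\theta I_{r})^{-1}$ and
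$\overline{W}_{r}:=\EQ(W_{r}|\F_{r})$. Differentiating
$e^{-\Gamma_{r}}$ and $W_{r}$ in $r$ and conditioning, we obtain
$$U_{r}=1-\theta\,\EQ\Big(\int_{r}^{t}\chi_{s}g_{s}U_{s}^{2}\,ds\Big|\F_{r}\Big),
\qquad\overline{W}_{r}=1-\theta\,\EQ\Big(\int_{r}^{t}g_{s}W_{s}^{2}\,ds\Big|\F_{r}\Big).$$
Hence $\Delta_{r}:=U_{r}-\overline{W}_{r}$ is a semimartingale with
drift
$$\theta g_{r}\left(\chi_{r}U_{r}^{2}-\EQ(W_{r}^{2}|\F_{r})\right)
\leq\theta g_{r}(U_{r}+\overline{W}_{r})\Delta_{r},$$
by Jensen's inequality. Consequently
$\Delta_{r}\exp\{-\theta\int_{0}^{r}g_{s}(U_{s}+\overline{W}_{s})\,ds\}$
is a bounded supermartingale. It vanishes at $r=t$, so it is
non-negative. $\square$

\medskip\noindent{\sc Proof of Theorem \ref{T1}. }The expression in (c)
equals $\int_{0}^{\lambda}\E e^{-w\mu^{\ast}/c^{\ast}}dw$. Convergence
of these concave functions is equivalent to convergence of their
derivatives to $(1+\lambda)^{-2}$. Thus (b) and (c) are equivalent. For
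$c^{\ast}=m/q$ the same expression equals
$1-\E(e^{-\lambda\mu/c^{\ast}}|\mu>0)$, so (c) is then Yaglom's law.

Take $\theta=1-e^{-\lambda/c^{\ast}}$. Then $\theta c^{\ast}\to\lambda$
and $\omega(\theta m^{\ast})\to0$ in probability. Statement (c) becomes
$U_{0}\to1/(1+\lambda)$.

Assume (a). By \eqref{lower}, $\liminf U_{0}\geq1/(1+\lambda)$. Fix
$\eta\in(0,1)$ and put
$\mathcal{N}_{r}:=\Q(|I/c^{\ast}-1|>\eta\,|\F_{r})$. By Doob's
inequality the event
$$\mathcal{E}:=\left\{|I/c^{\ast}-1|\leq\eta,\ \
\sup\nolimits_{r}\mathcal{N}_{r}\leq\eta,\ \
\omega(\theta m^{\ast})\leq\eta\right\}$$
has probability tending to one. Given $\F_{r}$, the inequality
$I_{r}\leq(1+\eta)c^{\ast}-\int_{0}^{r}g_{s}\,ds$ has conditional
probability at least $1-\mathcal{N}_{r}$, and its right-hand side is
$\F_{r}$-measurable. Hence on $\mathcal{E}$ we have, by \eqref{lower},
$$\Gamma_{0}\geq(1-\eta)^{2}\int_{0}^{t}\frac{\theta g_{r}\,dr}
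{1+\theta\left((1+\eta)c^{\ast}-\int_{0}^{r}g_{s}\,ds\right)}
\geq(1-\eta)^{2}\ln\frac{1+\theta c^{\ast}}{1+2\eta\theta c^{\ast}}.$$
Insert this in $U_{0}=\EQ e^{-\Gamma_{0}}$, pass to the limit and let
$\eta\to0$. We get $\limsup U_{0}\leq1/(1+\lambda)$, which proves (c).

Assume (c), and let $\Upsilon\in[0,\infty]$ be a distributional limit
of $I/c^{\ast}$ along a subsequence. By \eqref{lower},
\begin{equation}\label{Ups}
\E(1+\lambda\Upsilon)^{-1}\leq(1+\lambda)^{-1}.
\end{equation}
The martingale $\EQ(1-e^{-\Gamma_{0}}|\F_{r})$ dominates $1-U_{r}$, and
it exceeds $\eta$ at some time with probability at most
$(1-U_{0})/\eta$. If it does not, and if
$\omega(\theta m^{\ast})\leq\eta$, then
$\Gamma_{0}\geq(1-\eta)^{2}\theta I$. Therefore, for any $L>0$,
$$1-U_{0}\geq\EQ\left(1-e^{-(1-\eta)^{2}\theta(I\wedge Lc^{\ast})}\right)
-L\theta c^{\ast}\left(\frac{1-U_{0}}{\eta}+o(1)\right).$$
Since $\lim(1-U_{0})\leq\lambda$, in the limit we find
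$$\lambda\geq\E\left(1-e^{-(1-\eta)^{2}\lambda(\Upsilon\wedge L)}\right)-L\lambda^{2}/\eta.$$
Divide by $\lambda$ and let $\lambda\to0$, then $\eta\to0$ and
$L\to\infty$. This gives $\E\Upsilon\leq1$. By strict convexity,
\eqref{Ups} is now possible only if $\Upsilon=1$ almost surely. Part
(i) is proved.

For $\theta=1$, inequality \eqref{lower} reads
$q/m\geq\EQ(1+I)^{-1}$, and the first bound in \eqref{two} follows by
Jensen's inequality. Suppose that $q\sim m/\bar I$ and $\bar I$ is
admissible. By Fatou's lemma any subsequential limit $\Upsilon$ of
$I/\bar I$ satisfies $\E\Upsilon\leq1$ and $\E\Upsilon^{-1}\leq1$.
Hence $\Upsilon=1$, and (i) applies with $c^{\ast}=\bar I\sim m/q$.

Finally, Bonferroni's inequality and \eqref{lower} give
$$1-\theta\bar I+\theta^{2}\,\frac{\E\mu(\mu-1)(\mu-2)}{6m}\geq U_{0}\geq
1-\theta\bar I+\theta^{2}\,\EQ\frac{I^{2}}{1+\theta I}.$$
Letting $\theta\to0$ we obtain
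$\E\mu(\mu-1)(\mu-2)\geq6m\,\EQ I^{2}\geq6m\bar I^{2}$. This is the
second bound in \eqref{two}. Asymptotic equality forces
$\EQ I^{2}\sim\bar I^{2}$, and (a) follows. $\square$

\section{Auxiliary Markov chain}

From now on we work under \eqref{crit}--\eqref{K}. Let $X$ be the
Markov chain with jump intensities $a(z,z')h(z')/h(z)$. By \eqref{crit}
the ratios $h(z')/h(z)$ are bounded along the edges, so these
intensities are bounded away from $0$ and $\infty$. The chain is
reversible with respect to $\Pi$, and its transition probabilities are
$k_{t}(x,z)\Pi(z)$. Note that
$$m(t;x,y)=h(x)k_{t}(x,y)\leq\sup h/\Pi(y),\qquad\rho\leq C\,\Pi.$$
Also $\Pi(S)=\infty$, since $\Pi$ is doubling and $S$ is infinite and
connected. For $Y=\{y\}$ the time-reversed spine is the bridge of $X$
from $y$ to $x$ of duration $t$. In terms of this bridge,
\begin{equation}\label{bridge}
I=\int_{0}^{t}(bh)(X_{r})\,k_{r}(X_{r},y)\,dr,\qquad
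\bar I=\int_{0}^{t}\sum_{z}\rho(z)k_{r}(z,y)^{2}\,
\frac{k_{t-r}(x,z)}{k_{t}(x,y)}\,dr.
\end{equation}

Up to a linear change of time, $X$ is the continuous time walk on a
uniformly elliptic weighted graph with loops. By Delmotte \cite{D},
condition \eqref{H} implies the parabolic Harnack inequality, Gaussian
bounds and H\"older regularity. We need only the following
consequences. There is $\alpha\in(0,1]$ such that, for $t\geq1$ and
$t/2\leq t'\leq t$,
\begin{eqnarray}
k_{t}(x,z)&\leq&\frac{C}{\Pi(B(z,\sqrt{t}))}\,e^{-c\dist(x,z)/\sqrt{t}},\label{k1}\\
k_{t}(x,z)&\geq&\frac{c_{K}}{\Pi(B(z,\sqrt{t}))}\qquad\mbox{if }\dist(x,z)\leq K\sqrt{t},\label{k2}\\
|k_{t}(x,z)-k_{t'}(x',z)|&\leq&\frac{C}{\Pi(B(z,\sqrt{t}))}
\left(\frac{1+\sqrt{t-t'}+\dist(x,x')}{\sqrt{t}}\right)^{\alpha}.\label{k3}
\end{eqnarray}
Here and below $c$ and $C$ are positive constants that may change from
line to line. For $s\leq1$ we have $k_{s}\leq Ck_{1}$, because the
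intensities are bounded. By \eqref{k1} and doubling,
\begin{equation}\label{disp}
\E_{x}\dist(x,X_{t})\leq C\sqrt{t},\qquad t\geq1.
\end{equation}
By symmetry and \eqref{k1}--\eqref{k3}, for $|x|\leq K\sqrt{t}$,
$r\leq t/2$ and all $z$,
\begin{equation}\label{ratio}
\left|\frac{k_{t-r}(x,z)}{k_{t}(x,y)}-1\right|\leq C_{K}\min\left\{1,
\left(\frac{1+\sqrt{r}+|z|}{\sqrt{t}}\right)^{\alpha}\right\}.
\end{equation}

For $t\geq1$ let $e_{t}(z)$ stand for any function of the form
$C\,\Pi(B_{\sqrt{t}})^{-1}e^{-c|z|/\sqrt{t}}$. Then
$k_{s}(z,y)\leq e_{t}(z)$ for $t/4\leq s\leq4t$. Powers of
$1+|z|/\sqrt{t}$ can be absorbed in $e_{t}$ by changing the constants.
By doubling, the same is true of the ratio
$\Pi(B_{\sqrt{t}})/\Pi(B(z,\sqrt{t}))$. Set
$$\Lambda(t):=\sum\nolimits_{j\geq0}e^{-j^{2}}\ell(2^{j}\sqrt{t}).$$
The series converges since $\ell(R)\leq CR^{2}$. Doubling also gives
$\ell(R)\leq C\ell(R')$ for $R\leq R'\leq2R$.

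\begin{Lm}\label{L2}
For $t\geq1$ and $R\geq1$,
\begin{gather}
\sum_{z}\frac{\rho(z)e_{t}(z)}{\Pi(B_{\sqrt{t}})}\leq\frac{C\Lambda(t)}{t},\label{E1}\\
\sup_{x}\int_{0}^{4t}\sum_{z}k_{s}(x,z)\rho(z)e_{t}(z)\,ds\leq C(1+\Lambda(t)),\label{E2}\\
D(R)\leq C(1+A(2R^{2})),\qquad A(t)\leq C(D(\sqrt{t})+\Lambda(t)).\label{E3}
\end{gather}
In case {\rm(i)} of Theorem \ref{T2} the functions $\Lambda$ and $A$
are bounded. In case {\rm(ii)} the function $A$ is unbounded and slowly
varying, $\Lambda(t)=o(A(t))$, and uniformly in $s\in[1,T]$
\begin{equation}\label{E4}
\int_{s}^{T}\Lambda(r)\frac{dr}{r}\leq C(A(T)-A(s))+o(A(T)),\qquad T\to\infty.
\end{equation}
\end{Lm}
{\sc Proof. }Split $S$ into the annuli between the balls
$B_{2^{j}\sqrt{t}}$. By doubling, the $j$th annulus contributes at most
$C^{j+1}e^{-c2^{j}}\ell(2^{j}\sqrt{t})/t$ to \eqref{E1}. For
\eqref{E2} we start from $j=1$, and the contribution is at most
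$C^{j+1}e^{-c2^{j}}\kappa(2^{j}\sqrt{t})$. Together with \eqref{K} this
proves both bounds.

From \eqref{E1} and \eqref{k2} we get
\begin{equation}\label{Aprime}
A'(t)\leq C\Lambda(t)/t,\qquad\ell(R)\leq C(A(2R^{2})-A(R^{2})).
\end{equation}
The second inequality and Fubini's theorem show that, for
$1\leq s\leq T$,
\begin{equation}\label{Fub}
\int_{s}^{T}\ell(2^{j}\sqrt{r})\frac{dr}{r}\leq C\left(A(2\cdot4^{j}T)-A(s)\right).
\end{equation}
For $j=0$ and $s=1$ this gives the first bound in \eqref{E3}. The
second one follows from \eqref{Aprime} and
$$\int_{1}^{t}\ell(2^{j}\sqrt{r})\frac{dr}{r}\leq2D(\sqrt{t})
+C\sum\nolimits_{i=1}^{j}\ell(2^{i}\sqrt{t}).$$

In case (i), $\ell(R)\leq C(D(2R)-D(R))$ is bounded, hence so are
$\Lambda$ and $A$. In case (ii), $D$ is slowly varying because
$RD'(R)/D(R)\to0$. Potter's bounds (\cite{BGT}, Theorem 1.5.6) and
dominated convergence give $\Lambda(t)=o(D(\sqrt{t}))$. By \eqref{E3},
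$A$ is unbounded and $\Lambda=o(A)$. By \eqref{Aprime}, $A$ is slowly
varying. Finally, sum \eqref{Fub} with the weights $e^{-j^{2}}$ and
note that $\sum_{j}e^{-j^{2}}(A(2\cdot4^{j}T)-A(T))=o(A(T))$, again by
Potter's bounds. This yields \eqref{E4}. $\square$

\begin{Lm}\label{L3}
For $t\geq1$ and $|x|\leq K\sqrt{t}$ one has
$\bar I\leq C_{K}(1+A(t)+\Lambda(t))$. In case {\rm(ii)} of Theorem
\ref{T2}, $\bar I\leq(1+o(1))A(t)$ uniformly in such $x$.
\end{Lm}
{\sc Proof. }We use \eqref{bridge}. For $r\geq t/2$ we have
$k_{r}(z,y)^{2}/k_{t}(x,y)\leq C_{K}e_{t}(z)$, so by \eqref{E2} these
$r$ contribute at most $C_{K}(1+\Lambda(t))$. By \eqref{ratio} the
values $r\leq t/2$ contribute at most $C_{K}A(t)$. By \eqref{ratio} and
\eqref{E1} they also contribute at most
$$A(t)+C_{K}+C_{K}\int_{1}^{t}(r/t)^{\alpha/2}\Lambda(r)\frac{dr}{r}.$$
In case (ii) the last integral is $o(A(t))$, since $\Lambda=o(A)$ and
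$A$ increases to infinity. $\square$

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

Put
$$v_{t}:=u_{t}^{\theta}/h,\qquad
\psi_{t}(z):=\nu(z)h(z)\varphi(z,u_{t}^{\theta}(z)),\qquad
M(t):=\sum\nolimits_{z}\Pi(z)v_{t}(z).$$
The variation of constants formula for the backward equation gives, for
$s\leq t$,
\begin{equation}\label{Duh}
v_{t}(x)=\sum_{z}\Pi(z)k_{t-s}(x,z)v_{s}(z)
-\int_{s}^{t}\sum_{z}k_{t-r}(x,z)\psi_{r}(z)\,dr.
\end{equation}
Hence $v_{t}\leq\theta k_{t}(\cdot,y)$, $M(0)=\theta$ and
$M(s)-M(t)=\int_{s}^{t}\sum_{z}\psi_{r}(z)\,dr$. By \eqref{k1},
$\sup_{z}u_{t}^{\theta}(z)\leq C/\Pi(B_{\sqrt{t}})\to0$. So \eqref{phi}
implies
\begin{equation}\label{psi}
(1-o(1))\rho v_{t}^{2}\leq\psi_{t}\leq\rho v_{t}^{2},\qquad t\to\infty,
\end{equation}
uniformly on $S$, the upper bound being valid for all $t$. For
$\theta=1$ we have $v_{t}(x)/k_{t}(x,y)=q(t;x,y)/m(t;x,y)$. The next
lemma is the main step.

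\begin{Lm}\label{L4}
In case {\rm(ii)} of Theorem \ref{T2}, for $\theta=1$,
$$\limsup_{t\to\infty}M(t)A(t)\leq1,\qquad
w(t):=\sum\nolimits_{z}\Pi(z)v_{t}(z)|z|=O\left(\sqrt{t}/A(t)\right).$$
\end{Lm}
{\sc Proof. }{\it Step 1: localization of the mass.} Let
$\widehat M(t):=\sup_{r\leq t}M(r)(1+A(r))\geq1$. By \eqref{Duh} and
\eqref{disp}, $w(t)\leq w(t/2)+C\sqrt{t}\,M(t/2)$ for $t\geq2$, and $w$
is bounded on $[1,2]$. Potter's bounds give
$M(2^{-j}t)\leq C2^{j/4}\widehat M(t)/(1+A(t))$ as long as
$2^{-j}t\geq1$. Iterating, we obtain
\begin{equation}\label{tight}
w(t)\leq C\sqrt{t}\,\widehat M(t)/(1+A(t)),\qquad t\geq1.
\end{equation}

{\it Step 2: a test function.} Fix $\delta\in(0,1)$ and define $s_{n}$
by $A(s_{n})=(1+\delta)^{n}$. By slow variation,
$s_{n+1}/s_{n}\to\infty$. Write $s=s_{n}$, $T=s_{n+1}$ and
$$\Delta A:=A(T)-A(s)=\delta A(s),\qquad\Delta M:=M(s)-M(T).$$
In Steps 2--4 the symbol $o(\cdot)$ refers to $n\to\infty$ with
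$\delta$ fixed. Thus $o(A(T))=o(\Delta A)$. For $r\in[s,T]$ set
$$F(r,x):=\int_{r}^{T}\sum_{z}k_{r'-r}(x,z)\rho(z)k_{r'}(z,y)\,dr'.$$
By \eqref{E2} the values $r'\leq2r$ contribute at most
$C(1+\Lambda(r))=o(\Delta A)$. For $r'\geq2r$ we have
$k_{r'-r}(x,z)\leq C/\Pi(B(z,\sqrt{r'}))$, so by \eqref{E1} the sum
over $z$ is at most $C\Lambda(r')/r'$. In view of \eqref{E4}, there is
$C_{0}$ \emph{independent of} $\delta$ such that for all large $n$
\begin{equation}\label{Fup}
F(r,x)\leq C_{0}\Delta A,\qquad r\in[s,T],\quad x\in S.
\end{equation}

Now let $|x|\leq K\sqrt{s}$ and $L\geq2$. For $r'\geq Ls$, estimate
\eqref{k3} gives
$$k_{r'-s}(x,z)\geq k_{r'}(y,z)-C_{K}L^{-\alpha/2}/\Pi(B(z,\sqrt{r'})).$$
Hence, by \eqref{E1} and \eqref{E4}, for large $n$
$$F(s,x)\geq A(T)-A(Ls)-C_{K}L^{-\alpha/2}\Delta A.$$
Since $A(Ls)-A(s)=o(\Delta A)$ and $L$ is arbitrary, we have
$F(s,x)\geq(1-o(1))\Delta A$ uniformly in $|x|\leq K\sqrt{s}$. By
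\eqref{tight}, the $\Pi v_{s}$-mass outside this ball is at most
$C\widehat M(s)/(KA(s))$. As $K$ is arbitrary,
\begin{equation}\label{Flow}
\sum\nolimits_{x}\Pi(x)v_{s}(x)F(s,x)\geq
\Delta A\left(M(s)-o(1)\,\widehat M(s)/A(s)\right).
\end{equation}

{\it Step 3: duality.} Multiply \eqref{Duh} by $\rho(x)k_{t}(x,y)$, sum
over $x$ and integrate over $t\in[s,T]$. By the symmetry of $k$,
$$\sum_{x}\Pi(x)v_{s}(x)F(s,x)=\int_{s}^{T}\sum_{z}\rho(z)v_{r}(z)k_{r}(z,y)\,dr
+\int_{s}^{T}\sum_{z}\psi_{r}(z)F(r,z)\,dr.$$
By the Cauchy--Schwarz inequality and \eqref{psi}, the first term on
the right is at most $(1+o(1))\sqrt{\Delta A\,\Delta M}$. By
\eqref{Fup}, the second is at most $C_{0}\Delta A\,\Delta M$. Put
$$P_{n}:=M(s_{n})A(s_{n}),\quad P_{n}^{\ast}:=\max\{1,P_{0},\ldots,P_{n}\},
\quad E_{n}:=\Delta M\,A(s_{n})/\delta.$$
Monotonicity of $M$ and $A$ gives
$\widehat M(s_{n})\leq4P_{n}^{\ast}$. Using \eqref{Flow} and dividing
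by $\delta$, we arrive at
\begin{equation}\label{rec}
P_{n}-o(1)P_{n}^{\ast}\leq(1+o(1))\sqrt{E_{n}}+C_{0}\delta E_{n},\qquad
P_{n+1}=(1+\delta)(P_{n}-\delta E_{n}).
\end{equation}

{\it Step 4: iteration.} Given $\varepsilon\in(0,1)$, take
$\delta<\varepsilon$ so small that
$$\sqrt{(1+\varepsilon/2)/(1+\varepsilon)}+2C_{0}\delta<1.$$
Fix $L\geq1$ and suppose that
$P_{n}\geq\max\{1+\varepsilon,P_{n}^{\ast}/L\}$. If $n$ is large, the
inequality in \eqref{rec}, divided by $P_{n}$, rules out
$E_{n}<(1+\varepsilon/2)P_{n}$. Thus for all large $n$
\begin{equation}\label{drop}
P_{n}\geq\max\{1+\varepsilon,P_{n}^{\ast}/L\}\quad\Longrightarrow\quad
P_{n+1}\leq(1-\delta\varepsilon/2)P_{n}.
\end{equation}
In any case $P_{n+1}\leq(1+\delta)P_{n}\leq2P_{n}$. Taking $L=2$ in
\eqref{drop} we get $P_{n+1}^{\ast}\leq\max\{4,P_{n}^{\ast}\}$ for
large $n$. So $P_{n}^{\ast}$ and $\widehat M$ are bounded, and
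\eqref{tight} gives the claim about $w$. Now apply \eqref{drop} with
$L=\sup_{n}P_{n}^{\ast}$. It follows that
$\limsup P_{n}\leq(1+\delta)(1+\varepsilon)$, whence
$\limsup M(t)A(t)\leq(1+\varepsilon)^{3}$. $\square$

\medskip\noindent{\sc Proof of Theorem \ref{T2}. }{\it Case} (ii). Let
$\theta=1$, $|x|\leq K\sqrt{t}$ and $s=\eta t$ with $\eta\in(0,1/2)$.
By \eqref{Duh}, \eqref{ratio}, Lemma \ref{L4} and the slow variation of
$A$,
$$\frac{q(t;x,y)}{m(t;x,y)}\leq M(s)+C_{K}\eta^{\alpha/2}
\left(M(s)+\frac{w(s)}{\sqrt{s}}\right)
\leq\frac{1+C_{K}\eta^{\alpha/2}+o(1)}{A(t)}.$$
On the other hand, \eqref{two} and Lemma \ref{L3} give
$q/m\geq1/(1+\bar I)\geq(1-o(1))/A(t)$. As $\eta$ is arbitrary,
$m/q\sim\bar I\sim A(t)$ uniformly in $x$. The means $m(r;z,y)$ are
bounded, so $\bar I$ is admissible along any sequence of pairs $(t,x)$
with $t\to\infty$ and $|x|\leq K\sqrt{t}$. Theorem \ref{T1}(ii) now
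yields the exponential limit.

\smallskip{\it Case} (i). Fix $x$. By \eqref{Duh} with $s=0$,
$$\frac{u^{\theta}_{t}(x)}{m(t;x,y)}=\theta-\int_{0}^{t}\sum_{z}\psi_{r}(z)
\frac{k_{t-r}(x,z)}{k_{t}(x,y)}\,dr.$$
Here $\psi_{r}\leq\rho k_{r}(\cdot,y)^{2}$ and $A(\infty)<\infty$. By
\eqref{ratio} and dominated convergence, the integral over $r\leq t/2$
tends to $\int_{0}^{\infty}\sum_{z}\psi_{r}(z)\,dr$. For $r\geq t/2$ we
use $k_{r}(z,y)\leq Ck_{t}(x,y)$ and
$k_{t-r}(x,z)\leq C_{x}k_{t-r+1}(y,z)$. By the Cauchy--Schwarz
inequality this part is at most
$C_{x}A(\infty)^{1/2}(A(t)-A(t/2))^{1/2}$, which tends to zero.

Thus $u_{t}^{\theta}(x)/m(t;x,y)\to\Phi(\theta)$. Lemmas \ref{L2} and
\ref{L3} show that $\bar I$ is bounded, so $\Phi(1)>0$ by \eqref{two}.
The conditional generating function equals
$1-u_{t}^{1-s}(x)/u_{t}^{1}(x)$, and its limit is proper because
$0\leq\Phi(\theta)\leq\theta$. The conditional mean tends to
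$1/\Phi(1)$, so Yaglom's law fails in this case.

\smallskip{\it Case} (iii). We have $D(\infty)=\infty$ and
$\ell(R_{0})\geq\varepsilon D(R_{0})$ for some $\varepsilon>0$ and
arbitrarily large $R_{0}$. Since $\ell(r)\leq Cr^{2}$, we can choose
$R\geq R_{0}$ with
$\ell(R)R^{-3}\geq\frac12\sup_{r\geq R_{0}}\ell(r)r^{-3}$. Write
$\ell:=\ell(R)$ and $t:=5R^{2}$. Then $\ell(r)\leq2\ell\,(r/R)^{3}$ for
all $r\geq R_{0}$. Hence $\ell\to\infty$ along the chosen sequence, and
each of $D(\sqrt{t})$, $\Lambda(R^{2})$, $\Lambda(t)$ and $\kappa(R)$
is at most $C\ell$. By \eqref{E3}, Lemma \ref{L3} and \eqref{two},
$$c^{\ast}:=m(t;x,y)/q(t;x,y)\leq1+\bar I\leq C\ell.$$
Suppose that Yaglom's law holds. Then $c^{\ast}\to\infty$, because
$\mu(t;y)$ is integer-valued. So $c^{\ast}$ is admissible, and Theorem
\ref{T1} gives
\begin{equation}\label{conc}
(I-c^{\ast})/\ell\to0\quad\mbox{in $\Q$-probability.}
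\end{equation}
We shall see that $I$ in fact fluctuates on the scale $\ell$.

Let $J$ be the part of the first integral in \eqref{bridge} taken over
$[R^{2},4R^{2}]$. For $K\geq4$ pick $z^{\ast}$ with
$|z^{\ast}|=\lceil KR\rceil$ and put $B^{\ast}:=B(z^{\ast},R)$. Denote
by $\PP^{z_{1},z_{2}}$ the conditional law given $X_{R^{2}}=z_{1}$ and
$X_{4R^{2}}=z_{2}$, where $z_{1},z_{2}\in B^{\ast}$. Under this law $J$
and $I-J$ are independent. Constants below depend on $K$ only when
indicated.

First, $J$ is typically small. By \eqref{k2},
$k_{3R^{2}}(z_{1},z_{2})\geq c/\Pi(B^{\ast})$. Therefore
$$\sum_{z_{2}\in B^{\ast}}\frac{\Pi(z_{2})}{\Pi(B^{\ast})}\,\E^{z_{1},z_{2}}J
\leq C\int_{0}^{3R^{2}}\sum_{z}k_{s}(z_{1},z)\rho(z)e_{R^{2}}(z)\,ds.$$
For $|z|\geq KR/2$ we extract a factor $e^{-cK}$ from $e_{R^{2}}(z)$
and apply \eqref{E2}. For $|z|<KR/2$ we have $\dist(z_{1},z)\geq KR/4$.
Then \eqref{k1} and doubling give
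$k_{s}(z_{1},z)\leq Ce^{-cK}/\Pi(B(z,R))$ for all $s\leq3R^{2}$, and we
apply \eqref{E1}. Altogether,
\begin{equation}\label{Jsmall}
\sum_{z_{2}\in B^{\ast}}\frac{\Pi(z_{2})}{\Pi(B^{\ast})}\,\E^{z_{1},z_{2}}J
\leq Ce^{-cK}\ell,\qquad z_{1}\in B^{\ast}.
\end{equation}

Second, $J$ is large with positive probability. By \eqref{k2},
$$J\geq cJ_{0},\qquad J_{0}:=\frac{1}{\Pi(B_{R})}\int_{2R^{2}}^{3R^{2}}
(bh)(X_{r})\,\mathbb{I}(X_{r}\in B_{R})\,dr.$$
Consider the unconditioned chain started at time $2R^{2}$ from any
point of $B_{R}$. Then $\E J_{0}\geq c\ell$ by \eqref{k2}, and
$\E J_{0}^{2}\leq2\kappa(R)^{2}\leq C\ell^{2}$ by the Markov property.
The Paley--Zygmund inequality and \eqref{disp} provide positive $c_{1}$,
$c_{2}$ and $L$, independent of $K$, such that
$\PP(cJ_{0}\geq c_{1}\ell,\,X_{3R^{2}}\in B_{LR})\geq c_{2}$. Adding the
passages from $z_{1}$ to $B_{R}$ and from $B_{LR}$ to $z_{2}$, we obtain
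from \eqref{k1}, \eqref{k2} and doubling
\begin{equation}\label{Jlarge}
\PP^{z_{1},z_{2}}(J\geq c_{1}\ell)\geq c_{2}\sum_{z\in B_{R}}\Pi(z)k_{R^{2}}(z_{1},z)\,
\frac{\min_{z'\in B_{LR}}k_{R^{2}}(z',z_{2})}{k_{3R^{2}}(z_{1},z_{2})}\geq c_{K}.
\end{equation}

Fix $K$ so large that the bound in \eqref{Jsmall} is at most
$c_{1}\ell/8$. By Markov's inequality,
$\PP^{z_{1},z_{2}}(J\leq c_{1}\ell/2)\geq1/2$ on a set of pairs carrying
at least half of the $\Pi\times\Pi$-measure of
$B^{\ast}\times B^{\ast}$. For such pairs, \eqref{Jlarge} and the
independence of $J$ and $I-J$ give
$$\PP^{z_{1},z_{2}}(|I-c^{\ast}|\geq c_{1}\ell/4)\geq\min\{1/2,c_{K}\}.$$
Finally, for $R\geq|x|$ the $\Pi\times\Pi$-density of
$(X_{R^{2}},X_{4R^{2}})$ under the bridge law satisfies
$$\frac{k_{R^{2}}(y,z_{1})\,k_{3R^{2}}(z_{1},z_{2})\,k_{R^{2}}(z_{2},x)}{k_{t}(y,x)}
\geq\frac{c_{K}}{\Pi(B^{\ast})^{2}},\qquad z_{1},z_{2}\in B^{\ast}.$$
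Hence $\Q(|I-c^{\ast}|\geq c_{1}\ell/4)$ stays bounded away from zero,
which contradicts \eqref{conc}. $\square$

\medskip\noindent{\sc Proof of Theorem \ref{T3}. }The graph distance is
comparable to the Euclidean one.

{\it The hypotheses in part} (i). Here $\Pi\asymp1$, so \eqref{H} holds
and $\ell(R)\asymp R^{2-2d}\sum_{z\in B_{R}}b(z)$. For $d\geq2$ the
bound $\sum_{z}k_{s}(x,z)\rho(z)\leq C$ gives
$\kappa(R)\leq CR^{2-d}\leq C$. For $d=1$ we have
$\int_{0}^{R^{2}}k_{s}(x,z)\,ds\leq CR$, so $\kappa(R)\leq C\ell(R)$.
Thus \eqref{K} holds.

If $d\geq3$, then $\ell(R)\leq CR^{2-d}$ and $D(\infty)<\infty$. If
$d=2$, then $\ell$ is bounded, and $D(\infty)=\infty$ exactly when
$\sum_{z}b(z)/(1+\|z\|^{2})=\infty$. If $d=1$, then $D(\infty)=\infty$
and $cN(cR)\leq\ell(R)\leq CN(CR)$ for large $R$. Each of the relations
$\ell=o(D)$ and $N(R)=o(\int_{1}^{R}N(r)\,dr/r)$ makes the corresponding
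integral slowly varying, so they are equivalent. The criteria now
follow from Theorem \ref{T2}.

{\it The hypotheses in part} (ii). The function
$h=G_{0}(\cdot,{\bf0})/G_{0}(y,{\bf0})$ solves \eqref{crit}, and
$h(z)\asymp(1+\|z\|)^{-1}$ by \cite{LL}, Ch.4. The space
$\mathbb{R}^{n}$ with the weight $(1+\|z\|^{2})^{\sigma/2}$ satisfies
doubling and the Poincar\'e inequality for every $\sigma>-n$, see
\cite{GS}. These properties are preserved under discretization, see
\cite{CS}. Taking $n=3$ and $\sigma=-2$ we get \eqref{H}, with
$$\Pi(B(z,r))\asymp r^{3}(1+\|z\|+r)^{-2}\quad(r\geq1),\qquad
\Pi(B_{R})\asymp R,\qquad\ell(R)\asymp\rho(B_{R}).$$
Integration of \eqref{k1} gives
$$\int_{0}^{R^{2}}k_{s}(x,z)\,ds\leq CR+C\frac{(1+\|z\|)^{2}}{1+\|x-z\|}.$$
Since $\rho(z)\leq C(1+\|z\|)^{-3}$, the Cauchy--Schwarz inequality
shows that
$$\kappa(R)\leq C\rho(B_{R})+\frac{C}{R}\sum_{z\in B_{R}}
\frac{1}{(1+\|z\|)(1+\|x-z\|)}\leq C(\ell(R)+1)$$
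with the supremum over $x$ understood. So \eqref{K} holds. The
non-decreasing function $\rho(B_{R})$ is eventually positive, because
$V({\bf0})>0$ implies $b({\bf0})>0$. It also satisfies
$\rho(B_{2R})-\rho(B_{R})\leq C$, and is therefore slowly varying. By
\cite{BGT}, Proposition 1.5.9a, we are in case (ii) of Theorem
\ref{T2}.

{\it The constants for $d=1$ and $d=3$.} In both cases
$\Pi(B_{R})\asymp R$ and $k_{t}(y,y)\sim\gamma/\sqrt{t}$ for a constant
$\gamma$. For $d=1$ and $V\equiv0$, the local limit theorem gives
$\gamma=\gamma_{1}$. For $d=3$ the means depend only on the motion and
on $V$, and Theorem 1 of \cite{B} gives
$$k_{t}(y,y)=m(t;y,y)\sim G_{0}^{2}(y,{\bf0})/(2\pi\gamma_{3}\sqrt{t}).$$
Let $\varepsilon>0$. By \eqref{k3},
$|sk_{s}(z,y)^{2}-\gamma^{2}|\leq\varepsilon$ for
$s\geq L_{\varepsilon}(1\vee\|z\|^{2})$. By \eqref{k1}, the smaller
values of $s$ contribute at most $C_{\varepsilon}$ to
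$\int k_{s}(z,y)^{2}ds$. Hence, for $\|z\|\leq\sqrt{t}$,
$$\left|\int_{0}^{t}k_{s}(z,y)^{2}ds-\gamma^{2}\ln\frac{t}{1\vee\|z\|^{2}}\right|
\leq\varepsilon\ln\frac{t}{1\vee\|z\|^{2}}+C_{\varepsilon}.$$
For $\|z\|>\sqrt{t}$ the integral is at most $Ce^{-c|z|/\sqrt{t}}$. Sum
these estimates against $\rho$. By \eqref{E1}, the constant
$C_{\varepsilon}$ and the distant sites contribute
$O(\Lambda(t))=o(A(t))$. Thus
$$A(t)\sim2\gamma^{2}\int_{1}^{\sqrt{t}}\rho(\{z:\|z\|\leq r\})\frac{dr}{r}.$$
Also $m(t;x,y)\sim h(x)\gamma/\sqrt{t}$ by \eqref{ratio}. Substitution
in $q\sim m/A$ gives both formulae.

{\it The constant for $d=2$.} Let $V\equiv0$, so that $k_{s}=p(s;\cdot,\cdot)$
and $\rho=b$. By the local limit theorem, with domination provided by
\eqref{k1},
$$\int_{0}^{\infty}p(s;z,y)^{2}\,ds\sim\gamma_{2}^{2}\int_{0}^{\infty}
s^{-2}e^{-(z,\Sigma^{-1}z)/s}\,ds=\frac{\gamma_{2}^{2}}{(z,\Sigma^{-1}z)},
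\qquad\|z\|\to\infty.$$
By \eqref{k1}, the sum and integral of $b(z)p(s;z,y)^{2}$ over each of
the regions $\{\|z\|\leq\sqrt{t},\,s>t\}$ and
$\{\|z\|>\sqrt{t},\,s\leq t\}$ is $O(1)$. When the series diverges, it
follows that
$$A(t)\sim\gamma_{2}^{2}\sum\nolimits_{0<\|z\|\leq\sqrt{t}}\frac{b(z)}{(z,\Sigma^{-1}z)}.$$
Since $m(t;x,y)\sim\gamma_{2}/t$, the proof is complete. $\square$

\begin{thebibliography}{99}
\bibitem{AH} S.~Asmussen, H.~Hering, {\it Branching Processes}.
Birkh\"auser, Boston, 1983.
\bibitem{BCL} T.~Bai, X.~Chen, S.~Lin, Critical branching random walks
on $\mathbb{Z}^{2}$: local survival probabilities and Yaglom limit
theorems. arXiv:2609.15538 (2026).
\bibitem{BGT} N.H.~Bingham, C.M.~Goldie, J.L.~Teugels, {\it Regular
Variation}. Cambridge Univ. Press, 1987.
\bibitem{B} E.Vl.~Bulinskaya, Asymptotic behavior of local particles
numbers in branching random walk. arXiv preprint (2012).
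\bibitem{B2} E.Vl.~Bulinskaya, Complete classification of catalytic
branching processes. {\it Theory Probab. Appl.} {\bf59} (2015),
545--566.
\bibitem{CS} T.~Coulhon, L.~Saloff-Coste, Vari\'et\'es riemanniennes
isom\'etriques \`a l'infini. {\it Rev. Mat. Iberoamericana} {\bf11}
(1995), 687--726.
\bibitem{D} T.~Delmotte, Parabolic Harnack inequality and estimates of
Markov chains on graphs. {\it Rev. Mat. Iberoamericana} {\bf15}
(1999), 181--232.
\bibitem{DR} L.~D\"oring, M.~Roberts, Catalytic branching processes via
spine techniques and renewal theory. {\it S\'eminaire de
Probabilit\'es XLV}, Springer, 2013, 305--322.
\bibitem{GV} A.~Gmira, L.~V\'eron, Large time behaviour of the
solutions of a semilinear parabolic equation in $\mathbb{R}^{N}$.
{\it J. Differential Equations} {\bf53} (1984), 258--276.
\bibitem{GS} A.~Grigor'yan, L.~Saloff-Coste, Stability results for
Harnack inequalities. {\it Ann. Inst. Fourier} {\bf55} (2005),
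825--890.
\bibitem{HHKW} S.C.~Harris, E.~Horton, A.E.~Kyprianou, M.~Wang, Yaglom
limit for critical non-local branching Markov processes. {\it Ann.
Probab.} {\bf50} (2022), 2373--2408.
\bibitem{HVT} Y.~Hu, V.A.~Vatutin, V.A.~Topchii, Branching random walk
in $\mathbb{Z}^{4}$ with branching at the origin only. {\it Theory
Probab. Appl.} {\bf56} (2012), 193--212.
\bibitem{Kal} O.~Kallenberg, Stability of critical cluster fields.
{\it Math. Nachr.} {\bf77} (1977), 7--43.
\bibitem{Ker} G.~Kersting, A unifying approach to branching processes
in a varying environment. {\it J. Appl. Probab.} {\bf57} (2020),
196--220.
\bibitem{LZ} S.P.~Lalley, X.~Zheng, Occupation statistics of critical
branching random walks in two or higher dimensions. {\it Ann. Probab.}
{\bf39} (2011), 327--368.
\bibitem{LL} G.F.~Lawler, V.~Limic, {\it Random Walk: A Modern
Introduction}. Cambridge Univ. Press, 2010.
\bibitem{Lee} T.-Y.~Lee, Conditional limit distributions of critical
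branching Brownian motions. {\it Ann. Probab.} {\bf19} (1991),
289--311.
\bibitem{LPP} R.~Lyons, R.~Pemantle, Y.~Peres, Conceptual proofs of
$L\log L$ criteria for mean behavior of branching processes. {\it Ann.
Probab.} {\bf23} (1995), 1125--1138.
\bibitem{PR} M.V.~Platonova, K.S.~Ryadovkin, Branching random walks on
$\mathbb{Z}^{d}$ with periodic branching sources. {\it Teor.
Veroyatnost. i Primenen.} {\bf64} (2019), 283--307.
\bibitem{TV} V.A.~Topchii, V.A.~Vatutin, Catalytic branching random
walks in $\mathbb{Z}^{d}$ with branching at the origin. {\it Siberian
Adv. Math.} {\bf23} (2013), 123--153.
\bibitem{VT} V.A.~Vatutin, V.A.~Topchii, Critical Bellman--Harris
branching processes with long-living particles. {\it Trudy Mat. Inst.
Steklova} {\bf282} (2013), 257--287.
\bibitem{VTY} V.A.~Vatutin, V.A.~Topchii, E.B.~Yarovaya, Catalytic
branching random walk and queueing systems with random number of
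independent servers. {\it Theory Probab. Math. Statist.} {\bf69}
(2004), 1--15.
\end{thebibliography}

\end{document}
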